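\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\g}{\gamma_*}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Coulomb Riesz means and the midpoint rule]{Riesz means of the Coulomb Hamiltonian\\ and the midpoint rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Helffer and Nicoleau found the exponents for which the Riesz means of the two- and three-dimensional Coulomb Hamiltonian never exceed their semiclassical approximation. We give a short real-variable proof of both theorems, including the sharp constants and the cases of equality. It rests on the midpoint rule.
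\end{abstract}


\maketitle

\section{Introduction and main results}

Let $d\in\{2,3\}$ and $h,\kappa,\mu>0$. This note is about the quotient
\[
R_\gamma:=\frac{\Tr(-h^2\Delta-\kappa|x|^{-1}+\mu)_-^\gamma}
{(2\pi)^{-d}\iint_{\R^d\times\R^d}(h^2|\xi|^2-\kappa|x|^{-1}+\mu)_-^\gamma\dd x\dd\xi}
\]
of a Riesz mean of the Coulomb Hamiltonian in $L^2(\R^d)$ and its phase space approximation, where $t_\pm=\max\{\pm t,0\}$. We take $0<\gamma<d/2$, so that the denominator is finite. The quotient depends on $h,\kappa,\mu$ only through
\[
\epsilon:=h^2\mu/\kappa^2 ,
\]
and we write it as $R_\gamma(\epsilon)$. Our aim is a simple proof of the following two theorems of Frank, Helffer and Nicoleau \cite{FHN}.

\begin{theorem}\label{main3d}
Let $d=3$.
\begin{enumerate}
\item[(a)] If $2/3\leq\gamma<3/2$, then $R_\gamma(\epsilon)<1$ for every $\epsilon>0$.
\item[(b)] If $0<\gamma<2/3$, then $R_\gamma((2m+1)^{-2})>1$ for all sufficiently large integers $m$.
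\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2d}
Let $d=2$ and put
\[
C_\gamma:=\frac{4\sin(\pi\gamma)}{\pi\gamma}\,\gamma^\gamma(1-\gamma)^{1-\gamma}.
\]
The equation $C_\gamma=1$ has exactly one solution $\g$ in $(0,1)$. It is the only number in $(0,1)$ with the following two properties.
\begin{enumerate}
\item[(a)] If $\g<\gamma<1$, then $R_\gamma(\epsilon)<1$ for every $\epsilon>0$.
\item[(b)] If $0<\gamma\leq\g$, then $R_\gamma(\epsilon)\leq C_\gamma$ for every $\epsilon>0$, with equality exactly when $\epsilon=1-\gamma$. Moreover, $R_\gamma(1-\gamma)>1$ if $\gamma<\g$.
\end{enumerate}
\end{theorem}

These questions originate in the conjecture of Lieb and Thirring \cite{LT} on sharp constants in eigenvalue bounds; see \cite{FLW} for an account. For the Coulomb Hamiltonian and $\gamma\geq1$, the bound with the semiclassical constant is proved in \cite[Section 5.2.2]{FLW} for $d=3$, and by Carvalho Corso, Weidl and Zeng \cite{CWZ} for all $d\geq3$. To our knowledge, the proof in \cite{FHN} is the only earlier proof of Theorems \ref{main3d} and \ref{main2d}.

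Since the spectrum is explicit, the task is to compare a Riemann sum with an integral. In \cite{FHN} their difference is written, by contour integration, in Abel--Plana form and then estimated along vertical lines in the complex plane. For $d=2$ this calls for numerical bounds on $\g$ and on the gamma, zeta and Dirichlet eta functions. Theorem \ref{main3d}(b) is deduced there from an asymptotic expansion established in a companion paper.

We use the midpoint rule instead. On all cells but the last, its errors are bounded by a telescoping sum (Lemma \ref{lem:midpoint}). On the last cell, a tangent line reduces the integrand to a pure power (Lemma \ref{lem:last}). The losses from these two steps are smaller than the gain at the origin. The same two lemmas serve in both dimensions. All we need to know about the value of $\g$ is that $3/5<\g<2/3$, and the numerical comparisons involve only $\pi$ and a few roots of rational numbers. The last cell also gives Theorem \ref{main3d}(b) in a few lines, along an explicit sequence that is independent of $\gamma$.

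The general plan is that of \cite{FHN}: pass to Riemann sums, treat the critical exponent, and reach the other exponents by monotonicity. The arguments in Subsections \ref{sec:above}, \ref{sec:gammastar} and \ref{sec:reduction} are adapted from that paper, and we give them in full. Lemma \ref{lem:midpoint} is a classical type of bound for the midpoint rule; see \cite{DMP} for this circle of inequalities. Apart from calculus, we take for granted only the Coulomb spectrum.

\section{Initial reductions}

In this section we prove Theorem \ref{main3d}(b) and derive the remaining assertions from two inequalities for Riemann sums, Theorems \ref{thm:3} and \ref{thm:2} below.

\subsection{From eigenvalues to Riemann sums}\label{sec:sums}

Put $N:=(4\epsilon)^{-1/2}$, $\alpha:=d-1-2\gamma$ and
\[
f(t):=t^\alpha(1-t^2/N^2)_+^\gamma=t^{d-1}(t^{-2}-N^{-2})_+^\gamma \qquad (t>0).
\]
We call the numbers $n\in\frac{d-1}2+\{0,1,2,\ldots\}$ \emph{nodes}. Sums over $n$ always run over nodes. The negative eigenvalues of $-h^2\Delta-\kappa|x|^{-1}$ are $-\mu N^2/n^2$, and for $d=2,3$ their multiplicities are $2n^{d-1}/(d-1)!$; see \cite[Proposition 4.10]{FLW}. On the classical side, integration in $x$ gives, with $\omega_d$ the volume of the unit ball,
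\[
\frac{\bigl|\{h^2|\xi|^2-\kappa|x|^{-1}<-\mu N^2/t^2\}\bigr|}{(2\pi)^d}
=\frac{\omega_d\,t^d}{\pi^d}\int_{\R^d}\frac{\dd\eta}{(1+|\eta|^2)^d}=\frac{2t^d}{d!}\,.
\]
(The integral equals $\pi$ for $d=2$ and $\pi^2/4$ for $d=3$.) The derivative of the right side is $2t^{d-1}/(d-1)!$, and therefore
\begin{equation}\label{eq:ratio}
R_\gamma(\epsilon)=\sum_n f(n)\bigg/\int_0^N f(t)\dd t .
\end{equation}
In particular, $R_\gamma(\epsilon)-1$ has the sign of
\[
E(N):=\sum_n f(n)-\int_0^N f(t)\dd t .
\]

For $0<\gamma<1$ and $0<t<N$, the binomial series gives
\begin{equation}\label{eq:series}
f(t)=t^\alpha-g(t),\qquad g(t)=\sum_{k\geq1}c_kN^{-2k}\,t^{\alpha+2k},
\end{equation}
where $c_1=\gamma$ and all $c_k$ are positive.

The \emph{cell} of a node $n$ is $[n-\frac12,n+\frac12]$, and the error of the midpoint rule on it is
\[
\delta_n(\phi):=\phi(n)-\int_{n-1/2}^{n+1/2}\phi(t)\dd t .
\]
If $\phi$ is $C^2$ in the interior of the cell and $\phi''$ is integrable, two integrations by parts give
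\begin{equation}\label{eq:peano}
\delta_n(\phi)=-\int_0^{1/2}\tfrac12(\tfrac12-s)^2\,\bigl(\phi''(n+s)+\phi''(n-s)\bigr)\dd s .
\end{equation}

\subsection{Raising the exponent}\label{sec:above}

Let $0<\sigma<\gamma<d/2$, and suppose that $R_\sigma(\epsilon)<1$ for all $\epsilon>0$ with at most one exception. Then $R_\gamma(\epsilon)<1$ for all $\epsilon>0$. This is the argument of Aizenman and Lieb \cite{AL}. There is a constant $c>0$ such that
\[
\lambda_-^\gamma=c\int_0^\infty(\lambda+s)_-^\sigma\,s^{\gamma-\sigma-1}\dd s\qquad(\lambda\in\R).
\]
By Tonelli's theorem, the numerator and the denominator of $R_\gamma$ are obtained from those of $R_\sigma$, taken at $\mu+s$, by integration against the same positive weight. For almost every $s$ the first integrand is strictly smaller than the second, and both integrals are finite.

\subsection{Proof of part (b) in Theorem \ref{main3d}}

Let $d=3$, $0<\gamma<2/3$ and $N=m+\frac12$ with an integer $m\to\infty$, so that $\epsilon=(2m+1)^{-2}$. The cells of the nodes $1,\ldots,m$ tile $[\frac12,N]$, and so
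\[
E(N)=-\int_0^{1/2}f(t)\dd t+\sum_{n<m}\delta_n(f)+\delta_m(f).
\]
The first term is at least $-1$. Since $g$ is convex, \eqref{eq:peano} gives $\delta_n(f)\geq\delta_n(t^\alpha)\geq-Cn^{-2\gamma}$ for $n<m$, with $C$ independent of $n$ and $N$. The sum of all these lower bounds is $o(N^{2-3\gamma})$, because $2-3\gamma>\max\{0,1-2\gamma\}$. On the last cell, $N^{3\gamma-2}f(N-s)\to(2s)^\gamma$ uniformly for $s\in[0,1]$. Hence
\[
\liminf_{m\to\infty}N^{3\gamma-2}E(N)\geq1-\int_0^1(2s)^\gamma\dd s=1-\frac{2^\gamma}{1+\gamma}>0 .
\]
This proves part (b). \qed

\subsection{The exponent \texorpdfstring{$\g$}{gamma*}}\label{sec:gammastar}

Let $d=2$ and $0<\gamma<1$. Following \cite{FHN}, consider
\[
K_\gamma(r):=r^{1-\gamma}\Bigl(\frac{1-(1-\gamma)r}{\gamma}\Bigr)_+^\gamma
=r\Bigl(1+\frac{r^{-1}-1}{\gamma}\Bigr)_+^\gamma\qquad(r>0).
\]
By the first expression and the weighted arithmetic-geometric mean inequality, $K_\gamma(r)\leq1$, with equality exactly for $r=1$. By the second expression and Bernoulli's inequality, $K_\gamma(r)$ is nondecreasing in $\gamma$, and strictly increasing if $r<1$. The substitution $z=(1-\gamma)r$ and Euler's integral $\int_0^1z^{-\gamma}(1-z)^\gamma\dd z=\pi\gamma/\sin(\pi\gamma)$ give
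\begin{equation}\label{eq:intK}
\int_0^\infty K_\gamma(r)\frac{\dd r}r=\frac4{C_\gamma}\,.
\end{equation}
So the continuous function $\gamma\mapsto C_\gamma$ is strictly decreasing. From $\gamma^\gamma(1-\gamma)^{1-\gamma}\geq\frac12$ and $\sin\frac{3\pi}5=\cos\frac\pi{10}\geq1-\frac{\pi^2}{200}>\frac{19}{20}$ we get $C_{3/5}>\frac{19}{6\pi}>1$. On the other hand, $C_{2/3}=2^{2/3}\sqrt3/\pi<1$. Thus $C_\gamma=1$ has exactly one solution $\g$, and
\begin{equation}\label{eq:enclosure}
3/5<\g<2/3 .
\end{equation}

Put $\rho:=\epsilon/(1-\gamma)$. Then $f(t)$ is a constant multiple of $t^{-1}K_\gamma(4\rho t^2)$, so \eqref{eq:ratio} and \eqref{eq:intK} yield
\begin{equation}\label{eq:T}
R_\gamma(\epsilon)=C_\gamma T_\gamma(\rho),\qquad
T_\gamma(\rho):=\sum_{k=1,3,5,\ldots}\frac{K_\gamma(k^2\rho)}k\,.
\end{equation}

\subsection{Reduction to two inequalities for Riemann sums}\label{sec:reduction}

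In Sections \ref{sec:cells}--\ref{sec:2d} we prove the following.

\begin{theorem}\label{thm:3}
If $d=3$ and $\gamma=2/3$, then $E(N)<0$ for all $N>0$.
\end{theorem}

\begin{theorem}\label{thm:2}
If $d=2$ and $3/5\leq\gamma\leq2/3$, then $E(N)<0$ for all $N>3/2$.
\end{theorem}

Theorem \ref{thm:3} and Subsection \ref{sec:above} give Theorem \ref{main3d}(a).

\begin{proof}[Proof of Theorem \ref{main2d}, given Theorem \ref{thm:2}]
We claim that $T_{\g}(\rho)\leq1$, with strict inequality for $\rho\neq1$. If $N>3/2$, then $T_{\g}(\rho)=R_{\g}(\epsilon)<1$ by \eqref{eq:enclosure} and Theorem \ref{thm:2}. If $N\leq3/2$, then $f$ vanishes at all nodes other than $\frac12$, so $T_{\g}(\rho)=K_{\g}(\rho)$. This proves the claim. Part (a) now follows from Subsection \ref{sec:above}.

For $0<\gamma\leq\g$ we have
\[
K_\gamma(\rho)\leq T_\gamma(\rho)\leq T_{\g}(\rho)\leq1 .
\]
Hence $T_\gamma(1)=1$, and $T_\gamma(\rho)<1$ for $\rho\neq1$. Together with \eqref{eq:T} and the fact that $C_\gamma>1$ for $\gamma<\g$, this is part (b).

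Finally, no other number has both properties. A smaller one would violate (a) at $\gamma=\g$. A larger one would violate the last assertion of (b) for $\gamma$ slightly above $\g$.
\end{proof}

\section{Two bounds for the midpoint rule}\label{sec:cells}

The first bound telescopes when it is summed over consecutive cells.

\begin{lemma}\label{lem:midpoint}
If $\phi''$ is concave and integrable in the interior of the cell of $n$, then
\[
\delta_n(\phi)\leq\tfrac1{24}\bigl(\phi'(n-\tfrac12)-\phi'(n+\tfrac12)\bigr).
\]
\end{lemma}

\begin{proof}
The two factors $\frac12(\frac12-s)^2$ and $\phi''(n+s)+\phi''(n-s)$ in \eqref{eq:peano} are nonincreasing on $(0,\frac12)$, and the first has mean value $\frac1{24}$. By Chebyshev's integral inequality, the integral of their product is at least $\frac1{24}\int_{n-1/2}^{n+1/2}\phi''(t)\dd t$.
\end{proof}

From now on $m$ is the largest node less than $N$, and $a:=m-\frac12$ is the left endpoint of its cell. Thus
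\begin{equation}\label{eq:a}
m<N\leq m+1\qquad\text{and}\qquad N^2-a^2>a .
\end{equation}
The second bound concerns this last cell, which may contain the singular point $N$ of $f$. It involves the constant
\[
D_\gamma:=1-\frac{2^\gamma}{1+\gamma}+\frac98\bigl(2^{\gamma-1}-\gamma\bigr)^2 .
\]
On $[\frac35,\frac23]$ both $1-2^\gamma/(1+\gamma)$ and $2^{\gamma-1}-\gamma$ are positive and decreasing, so the same is true of $D_\gamma$. From $1.515<2^{3/5}<1.516$ and $1.587<2^{2/3}<1.588$ we obtain
\begin{equation}\label{eq:D}
D_{3/5}<0.082\qquad\text{and}\qquad D_{2/3}<\tfrac1{15}\,.
\end{equation}

\begin{lemma}\label{lem:last}
Assume that $d=3$, $\gamma=2/3$ and $N>3$, or that $d=2$, $3/5\leq\gamma\leq2/3$ and $N>3/2$. Then
\[
\delta_m(f)\leq m^{\alpha-\gamma}\Bigl(D_\gamma+\frac3{20}\cdot\frac{\alpha+\gamma/2}m\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. A tangent line.} Write
\[
f(t)=w(t)\,\bigl(2(N-t)\bigr)_+^\gamma,\qquad w(t):=t^\alpha\Bigl(\frac{N+t}{2N^2}\Bigr)^\gamma .
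\]
The function $w$ is convex on $[a,N]$. Indeed, with $q:=t/(N+t)\leq\frac12$,
\[
t^2w''(t)/w(t)=\alpha(\alpha-1)+2\alpha\gamma q-\gamma(1-\gamma)q^2 .
\]
For $d=2$ the right side decreases in $q$ and equals $\gamma(9\gamma-5)/4>0$ at $q=\frac12$. For $d=3$ it equals $\frac29(4q-1-q^2)$, which is positive because $a\geq N/2$ forces $q\geq\frac13$.

We bound $w$ from below by its tangent at $m$ and substitute $t=m-s/2$. With $y:=2(N-m)>0$, this gives
\begin{equation}\label{eq:tangent}
\delta_m(f)\leq w(m)A(y)+w'(m)B(y),
\end{equation}
where
\begin{align*}
A(y)&:=y^\gamma-\frac12\int_{-1}^1(y+s)_+^\gamma\dd s ,\\
B(y)&:=\frac14\int_0^1s\,\bigl((y+s)^\gamma-(y-s)_+^\gamma\bigr)\dd s .
\end{align*}
Since $m<N$, we have $w(m)\leq m^{\alpha-\gamma}$ and $w'(m)\leq w(m)(\alpha+\gamma/2)/m$. Also $\alpha+\gamma/2\geq0$. By \eqref{eq:tangent}, it therefore suffices to show that $0\leq B\leq\frac3{20}$ and $A\leq D_\gamma$.

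\medskip

\emph{Step 2. The pure power.} Monotonicity and subadditivity of $u\mapsto u^\gamma$ give
\[
0\leq B(y)\leq\frac14\int_0^1s\,(2s)^\gamma\dd s=\frac{2^\gamma}{4(2+\gamma)}\leq\frac{3\cdot2^{2/3}}{32}<\frac3{20}\,.
\]
For $y>1$, convexity of $u\mapsto u^{\gamma-1}$ shows that $A'(y)\leq0$. So we only need to bound $A$ on $(0,1]$. There $A(y)=y^\gamma-\frac{(1+y)^{1+\gamma}}{2(1+\gamma)}$, and
\[
-A''(y)\geq\gamma(1-\gamma)+\gamma\,2^{\gamma-2}\geq\tfrac29+\tfrac35\cdot\tfrac38>\tfrac49\,.
\]
Taylor's formula at $y=1$ now gives
\[
A(y)\leq A(1)+A'(1)(y-1)-\tfrac29(y-1)^2\leq A(1)+\tfrac98A'(1)^2=D_\gamma . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:3d}

Here $\alpha=\gamma=2/3$, the nodes are the positive integers, and
\[
f(t)=N^{-4/3}\bigl(t(N^2-t^2)\bigr)_+^{2/3}.
\]
In Steps 1 and 2 we assume that $N>3$, that is, $m\geq3$.

\medskip

\emph{Step 1. Summation over the cells.} The terms of $g$ with $k\geq2$ in \eqref{eq:series} have exponents larger than $3$, and so have positive fourth derivatives. Hence
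\[
f^{(4)}(t)\leq\Bigl(-\frac{56}{81}+\frac23\cdot\frac{80}{81}\,\frac{t^2}{N^2}\Bigr)t^{-10/3}<0\qquad(0<t<N).
\]
We apply Lemma \ref{lem:midpoint} to $f$ for $n=1,\ldots,m-1$ and discard the integral of $f$ beyond $m+\frac12$. This gives
\begin{equation}\label{eq:three}
E(N)\leq-\Bigl(\int_0^{1/2}f(t)\dd t-\frac{f'(1/2)}{24}\Bigr)-\frac{f'(a)}{24}+\delta_m(f).
\end{equation}

\medskip

\emph{Step 2. The three terms.} If $f$ is replaced by $t^\beta$, the expression in parentheses becomes $2^{-\beta-1}\bigl(\frac1{\beta+1}-\frac\beta6\bigr)$. This equals $\frac{11}{45}2^{-2/3}$ for $\beta=\frac23$ and is negative for $\beta>2$. By \eqref{eq:series} and $2^{2/3}<1.59$,
\[
\int_0^{1/2}f(t)\dd t-\frac{f'(1/2)}{24}\geq\frac{11}{45}\,2^{-2/3}>\frac{83}{540}\,.
\]
Next, by \eqref{eq:a},
\[
-\frac{f'(a)}{24}=\frac{3a^2-N^2}{36\,N^{4/3}\,(a(N^2-a^2))^{1/3}}
\leq\frac{(2a-1)\,a^{1/3}}{36\,N^{4/3}}\leq\frac1{18}\Bigl(1-\frac1m\Bigr).
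\]
Together with Lemma \ref{lem:last}, \eqref{eq:D} and $m\geq3$, this shows that the last two terms in \eqref{eq:three} add up to at most
\[
\frac1{18}\Bigl(1-\frac1m\Bigr)+\frac1{15}+\frac3{20\,m}\leq\frac1{27}+\frac1{15}+\frac1{20}=\frac{83}{540}\,.
\]
Thus $E(N)<0$ for $N>3$.

\medskip

\emph{Step 3. At most two energy levels.} Put $S(N):=N^{-5/3}\sum_nf(n)$ and $I:=\int_0^1(t-t^3)^{2/3}\dd t$, so that $E(N)=N^{5/3}(S(N)-I)$. The case $N=\sqrt{11}$, which we have just proved, supplies a lower bound for $I$:
\[
I>S(\sqrt{11})=\frac{10^{2/3}+14^{2/3}+6^{2/3}}{11^{3/2}}>\frac{4.6+5.8+3.3}{36.5}>\frac38\,.
\]
For $N\leq1$ we have $S(N)=0$. For $1<N\leq3$ we have $m\in\{1,2\}$. Put $M:=m(m+1)/2$ and $z:=M/N^2\in(0,1)$. Since $\sum_{n\leq m}n(N^2-n^2)=M(N^2-M)$, H\"older's inequality gives
\[
S(N)^6\leq\frac{m^2\,M^4(N^2-M)^4}{N^{18}}=\frac{m^2}M\,z^5(1-z)^4
\leq\frac43\Bigl(\frac59\Bigr)^5\Bigl(\frac49\Bigr)^4<\frac1{360}<\Bigl(\frac38\Bigr)^6 .
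\]
So $S(N)<I$ in this range as well. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2d}

Here $\alpha=1-2\gamma\in[-\frac13,-\frac15]$ and the nodes are $\frac12,\frac32,\ldots$ Since $N>\frac32$, we have $m\geq\frac32$ and $a\geq1$.

\medskip

\emph{Step 1. Summation over the cells.} We treat the two parts of $f=t^\alpha-g$ separately on $[0,a]$. Since $t^\alpha$ is convex, $\delta_n(t^\alpha)\leq0$ for every node, and we keep only the term $n=\frac12$. By \eqref{eq:series}, $g''$ is a combination with positive coefficients of the convex functions $t^\alpha,t^{\alpha+2},\ldots$ It is integrable on $(0,a)$, and $g'(0)=0$. So Lemma \ref{lem:midpoint} applies to $-g$ for all $n<m$. Discarding the integral of $f$ beyond $m+\frac12$, we obtain
\begin{equation}\label{eq:two}
E(N)\leq-\Bigl(\frac1{1+\alpha}-2^{-\alpha}\Bigr)+\frac{g'(a)}{24}+\delta_m(f).
\end{equation}

\medskip

\emph{Step 2. The three terms.} The expression in parentheses decreases in $\alpha$, since its derivative is at most $-1+2^{1/3}\ln2<0$. Hence
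\[
\frac1{1+\alpha}-2^{-\alpha}\geq\frac54-2^{1/5}>\frac1{10}\,.
\]
In the product $g(t)=t^\alpha\bigl(1-(1-t^2/N^2)^\gamma\bigr)$ the first factor decreases, so we bound $g'$ from above by differentiating only the second. We then use \eqref{eq:a}, $a^{1-\gamma}\leq a^\gamma$ and $a/N^2\leq a/(a+\frac12)^2\leq\frac49$ to get
\[
\frac{g'(a)}{24}\leq\frac{\gamma\,a^{2-2\gamma}}{12\,N^{2\gamma}(N^2-a^2)^{1-\gamma}}
\leq\frac\gamma{12}\Bigl(\frac49\Bigr)^\gamma\leq\frac1{18}\Bigl(\frac49\Bigr)^{2/3}<\frac1{30}\,.
\]
Finally, $\alpha-\gamma\leq-\frac45$ and $\alpha+\gamma/2\leq\frac1{10}$. By Lemma \ref{lem:last}, \eqref{eq:D} and $m\geq\frac32$,
\[
\delta_m(f)\leq\Bigl(\frac23\Bigr)^{4/5}\Bigl(D_{3/5}+\frac1{100}\Bigr)<0.724\cdot0.092<\frac1{15}\,.
\]
Thus \eqref{eq:two} gives $E(N)<-\frac1{10}+\frac1{30}+\frac1{15}=0$. \qed

\end{document}
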